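\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\arsinh}{arsinh}
\numberwithin{equation}{section}

\title{Narrow escape from the circular disk\\ by averaging point sinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Brownian particle moves in a disk whose boundary reflects it everywhere
except on an absorbing arc of half-angle $\eps$. Singer, Schuss and Holcman
found two-term expansions of the mean escape time from the center, of its
average over the disk, and of its maximum. We give a short proof of all three,
with error $O(\eps^2)$. The escape time is written as an average of point
sinks placed on the arc. Every sink satisfies the differential equation and
the reflecting condition. The absorbing condition follows from Jensen's formula
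and the expression for the product of the roots of a quadratic. The inequality
$\log\lambda\le\lambda-1$, applied to each sink, shows that the maximum is
attained opposite the window. The same average gives the boundary layer and
the flux profile.
\end{abstract}

\section{Introduction}

When a diffusing particle can leave a domain only through a small window in an
otherwise reflecting wall, its mean first passage time (MFPT) to the window is
large. In the plane it grows like the logarithm of the inverse window size
\cite{HS}. A logarithm grows slowly, so the constant that follows it matters.
Singer, Schuss and Holcman \cite{SSH} computed this constant for the disk.
They used Sneddon's method of dual series \cite{Sneddon}, which passes through
Legendre polynomials, an Abel equation, and several singular integrals.

The problem is the following. The disk $\Omega$ has radius $R$, the diffusion
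coefficient is $D$, and the window $\p\Omega_a$ is the boundary arc
$|\theta-\pi|\le\eps$, where $0<\eps<\pi$. Let $\tau$ be the time at which the
reflected Brownian motion first reaches $\p\Omega_a$. As in the calculations
of \cite[Section 2]{SSH}, $\eps$ is the half-angle of the window, so the
absorbing fraction of the boundary is $\eps/\pi$.

We prove that the MFPT from the center is
\begin{equation}\label{center}
E[\tau\,|\,0]=\frac{R^2}{D}\left[\frac14-\log\sin\frac\eps2\right]
=\frac{R^2}{D}\left[\log\frac1\eps+\log2+\frac14+O(\eps^2)\right],
\end{equation}
and that the MFPT from a uniformly distributed initial point is
\begin{equation}\label{mean}
E\tau=\frac{R^2}{D}\left[\frac18-\log\sin\frac\eps2\right]
=\frac{R^2}{D}\left[\log\frac1\eps+\log2+\frac18+O(\eps^2)\right].
\end{equation}
For $\eps\le\pi/2$ we prove that the MFPT has a unique maximum point, namely
the boundary point $\theta=0$ opposite the window, and that
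\begin{equation}\label{max}
\max_{z\in\overline\Omega}E[\tau\,|\,z]=\frac{R^2}{D}\log\cot\frac\eps4
=\frac{R^2}{D}\left[\log\frac1\eps+2\log2+O(\eps^2)\right].
\end{equation}
With $O(\eps)$ in place of $O(\eps^2)$, these expansions are the main result
of \cite[(1.2)--(1.4)]{SSH}.

The closest earlier work is that of Caginalp and Chen \cite{CC1,CC2}, who found
the MFPT in closed form. For $R=D=1$ and our position of the window, their
formula is
\begin{equation}\label{CC}
E[\tau\,|\,z]=\frac{1-|z|^2}{4}
+\log\left|\frac{1+z+\sqrt{(1+ze^{i\eps})(1+ze^{-i\eps})}}{2\sin(\eps/2)}\right|.
\end{equation}
The exact values above follow from it and are not new. Rupprecht, B\'enichou,
Grebenkov and Voituriez \cite{RBGV} simplified the Fourier coefficients of
\cite{SSH}. Grebenkov \cite{G} recovered \eqref{CC} from the dual series and
treated simply connected domains by conformal mapping. Expansions for general
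domains are given in \cite{PWPK,CF,AKKL}. Here we consider only the disk.

The shortest earlier route that we know is to take \eqref{CC} and verify it.
To do so one fixes a branch of the square root, shows that the numerator does
not vanish, and follows the branch along each of the two boundary arcs to check
the condition imposed there. Locating the maximum is then a separate problem
in two variables. The proof below needs none of these steps. The reflecting
condition holds for each sink before averaging, the absorbing condition is
read off from a product of two roots, and the maximum is located by an
inequality for a single sink. In \cite{SSH} the location of the maximum is
supported by the vanishing of the angular derivative there, and we have not
seen a proof of it elsewhere.

The ingredients are classical. The point sink is the Neumann function of the
disk with its pole on the boundary. It is used in \cite{PWPK,LRS}, and
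superposing such functions over the window is the layer potential method of
\cite{CF,AKKL}. Our distribution of sinks is the equilibrium measure of the
arc, whose capacity is $\sin(\eps/2)$ \cite{Ransford}. It is also the exit
distribution found in \cite{CC1,CC2}. We parametrize it by the boundary values
of the classical exterior conformal map of a circular arc. These facts explain
the construction, but the proof uses none of them. Our contribution is to
arrange the argument so that the only integral needed is Jensen's.

\section{Solution of the mixed boundary value problem}\label{sec:bvp}

Measure lengths in units of $R$ and times in units of $R^2/D$, and write
$z=x+iy=re^{i\theta}$. We look for a function $v$, continuous on
$\overline\Omega$ and smooth there off the window, such that
\begin{equation}\label{bvp}
\Delta v=-1\ \text{ in }\Omega,\qquad
\p_rv=0\ \text{ on }\p\Omega\setminus\p\Omega_a,\qquad
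v=0\ \text{ on }\p\Omega_a .
\end{equation}
Such a function equals $E[\tau\,|\,z]$. The standard argument is recalled in
Appendix \ref{ap:ito}.

For $|\zeta|=1$, define the point sink at $\zeta$ by
\[
h_\zeta(z)=\frac{1-|z|^2}{4}+\log|z-\zeta| .
\]
For $z\ne\zeta$ we have $\Delta h_\zeta=-1$. Since
$r\p_r|z-\zeta|^2=|z-\zeta|^2+r^2-1$, we also have
\begin{equation}\label{radial}
r\p_rh_\zeta=\frac{1-r^2}{2}\left(1-\frac1{|z-\zeta|^2}\right),
\end{equation}
which vanishes at $r=1$. Thus any average of sinks on the window, plus any
constant, satisfies the first two conditions in \eqref{bvp}. We choose the
average so that the third holds too.

Put $s=\sin(\eps/2)$. As $w$ runs over the unit circle, the point $p=1+sw$
runs over the circle of radius $s$ about $1$. The tangents to this circle from
the origin make angles $\pm\eps/2$ with the real axis. Hence $\varphi=2\arg p$
has range $[-\eps,\eps]$, and
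\[
\zeta=\zeta(w)=-\,p/\bar p=-e^{i\varphi}
\]
has range exactly $\p\Omega_a$. Let $\av{\,\cdot\,}$ denote the uniform average
over $|w|=1$, and set
\begin{equation}\label{v}
v(z)=\av{h_\zeta(z)}-\log s .
\end{equation}
Off the window this function is smooth and may be differentiated under the
average.

We use Jensen's formula \cite{Ahlfors} in its simplest case,
\begin{equation}\label{jensen}
\av{\log|w-a|}=\log^+|a|:=\log\max(1,|a|)\qquad\text{for every }a\in\mathbb C.
\end{equation}
It gives $\av{\log|p|}=\log s+\log^+(1/s)=0$. Because $\bar w=1/w$,
\begin{equation}\label{factor}
|p|\,|z-\zeta|=|z\bar p+p|=|sw^2+(1+z)w+sz|=s\,|w-w_1|\,|w-w_2|,
\end{equation}
where $w_1,w_2$ are the roots of $Q_z(w)=sw^2+(1+z)w+sz$. Taking logarithms and
averaging, we obtain
\begin{equation}\label{roots}
v(z)=\frac{1-|z|^2}{4}+\log^+|w_1|+\log^+|w_2| .
\end{equation}
The pair of roots depends continuously on $z$, so $v$ is continuous everywhere.

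Now let $z\in\p\Omega_a$. Then $z=\zeta(w)$ for some $w$ on the unit circle,
and by \eqref{factor} this $w$ is a root of $Q_z$. The product of the roots is
$z$, so the other root has modulus one as well. All three terms in
\eqref{roots} vanish. Therefore $v$ solves \eqref{bvp} and is the MFPT.

\subsection{Expected lifetime}

Since $h_\zeta(0)=1/4$ for every $\zeta$, equation \eqref{v} gives
$v(0)=1/4-\log s$. The function $v-(1-|z|^2)/4$ is harmonic in $\Omega$, so
its mean over the disk is its central value $-\log s$. The mean of
$(1-|z|^2)/4$ is $1/8$. As $-\log s=\log(2/\eps)+O(\eps^2)$, this proves
\eqref{center} and \eqref{mean}.

At $z=1$ the roots of $sw^2+2w+s$ are $-\tan(\eps/4)$ and $-\cot(\eps/4)$, so
\begin{equation}\label{antipode}
v(1)=\log\cot\frac\eps4=\log\frac4\eps+O(\eps^2).
\end{equation}

\subsection{Maximal exit time}

For $\zeta=-e^{i\varphi}$ we have
\[
|z-\zeta|^2=|z|^2+1+2x\cos\varphi+2y\sin\varphi,\qquad
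|1-\zeta|^2=2(1+\cos\varphi).
\]
Apply $\log\lambda\le\lambda-1$ to the ratio $\lambda$ of these two quantities:
\[
h_\zeta(z)-h_\zeta(1)\le\frac{1-|z|^2}{4}+\frac{\lambda-1}{2}
=\frac{2y\sin\varphi-|z-1|^2\cos\varphi}{4(1+\cos\varphi)} .
\]
The term with $\sin\varphi$ averages to zero, because $w\mapsto\bar w$ reverses
the sign of $\varphi$. Hence
\begin{equation}\label{gap}
v(z)\le v(1)-\frac{|z-1|^2}{4}\av{\frac{\cos\varphi}{1+\cos\varphi}} .
\end{equation}
For $\eps\le\pi/2$ the last average is positive, so $z=1$ is the unique maximum
point. With \eqref{antipode}, this proves \eqref{max} and completes the proof
of the main result.

Some restriction on $\eps$ is necessary here, since $v(1)\to0$ as $\eps\to\pi$
while $v(0)\ge1/4$. The next two subsections derive the finer information
discussed in \cite{SSH}. In them $\eps\le\pi/2$.

\subsection{Boundary layers}

On the ray toward the center of the window, put $z=-r$ and $\delta=1-r>0$.
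Then $Q_z(w)=sw^2+\delta w-sr$ satisfies $Q_z(-1)<0$, $Q_z(0)\le0$ and
$Q_z(1)>0$. One root therefore lies in $[0,1)$ and the other below $-1$, and
\eqref{roots} becomes
\begin{equation}\label{ray}
v(-r)=\frac{1-r^2}{4}+\log\frac{\delta+\sqrt{\delta^2+4s^2r}}{2s}.
\end{equation}
The logarithm exceeds $\log(\delta/s)$ by at most $s^2/\delta^2$. This gives
the outer expansion
\begin{equation}\label{outer}
v(-r)=\log\frac2\eps+\log(1-r)+\frac{1-r^2}{4}
+O\left(\frac{\eps^2}{\delta^2}\right).
\end{equation}
For $\delta\le1/2$, write the same logarithm as $\frac12\log r+\arsinh\xi$,
where
\[
\xi=\frac{\delta}{2s\sqrt r}=\frac\delta\eps\,e^{O(\delta+\eps^2)} .
\]
The derivative of $\arsinh\xi$ with respect to $\log\xi$ is at most
$\min(1,\xi)$, so
\begin{equation}\label{inner}
v(-r)=\arsinh\frac\delta\eps+O(\delta).
\end{equation}
For $\delta\ll\eps$ this is the linear law $v\sim\delta/\eps$ of \cite{SSH}.

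These formulas correct two side statements in Section 2.3 of the arXiv version
of \cite{SSH}. The coefficient of $\log(1-r)$ in the outer expansion is $1$,
not $2$. Also, the linear law does not extend to $\delta=\eps\log(2/\eps)$,
where $v\sim\log\log(1/\eps)$. Neither point affects the main result.

\subsection{Flux profile}

Write $w=e^{it}$ and fix $|\sigma|<\eps$. The inequality $\varphi>\sigma$ means
that $\operatorname{Im}(e^{-i\sigma/2}p)>0$, that is,
$s\sin(t-\sigma/2)>\sin(\sigma/2)$. It holds on a fraction
$\frac12-\frac1\pi\arcsin\bigl(s^{-1}\sin(\sigma/2)\bigr)$ of the circle. Hence
$\varphi$ has the density
\[
\rho(\sigma)=\frac{\cos(\sigma/2)}{2\pi\sqrt{s^2-\sin^2(\sigma/2)}},
\qquad|\sigma|<\eps .
\]
Averaging \eqref{radial} shows that $r\p_rv$ at $z=-re^{i\sigma}$ equals
$(1-r^2)/2$ minus $\pi$ times the Poisson integral of $\rho$. A Poisson
integral converges to its boundary data at every point of continuity. So the
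flux at $\theta=\pi+\sigma$ is
\begin{equation}\label{flux}
f=\p_rv\big|_{r=1}=-\pi\rho(\sigma)
=-\frac{\cos(\sigma/2)}
{2\sqrt{\sin\frac{\eps-\sigma}{2}\,\sin\frac{\eps+\sigma}{2}}}
=-\frac{1+O(\eps^2)}{\eps\sqrt{1-\alpha^2}},
\end{equation}
uniformly in $\alpha=\sigma/\eps\in(-1,1)$. This contains both conclusions of
\cite{SSH} about the flux: it is $-1/\eps$ to leading order at the center of
the window, and it has inverse square root singularities at the endpoints.
Appendix \ref{ap:series} compares \eqref{flux} with the series given there.

\appendix
\section{Identification of the mean exit time}\label{ap:ito}

Reflected Brownian motion in the unit disk satisfies $dX=\sqrt2\,dB-X\,dL$,
where $B$ is a standard planar Brownian motion and $L$ is a continuous
nondecreasing process that grows only when $|X|=1$ \cite{LS}. Let
$X_0=z\notin\p\Omega_a$, and let $\tau_n$ be the first time that $X$ is within
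distance $1/n$ of the window. Up to that time $v$ is smooth along the path,
with bounded gradient. It\^o's formula and the first two conditions in
\eqref{bvp} give
\[
E\,v(X_{t\wedge\tau_n})+E[t\wedge\tau_n]=v(z).
\]
The paths are continuous and the window is closed, so $\tau_n\uparrow\tau$.
Since $v$ is continuous on $\overline\Omega$, the identity persists with $\tau$
in place of $\tau_n$. In particular $E[\tau\,|\,z]\le2\max|v|<\infty$. Letting
$t\to\infty$ and using $v(X_\tau)=0$, we get $E[\tau\,|\,z]=v(z)$.

Removing the endpoints of the window does not change the answer. The open arc
contains the concentric closed arcs of all smaller half-angles, and
\eqref{roots} is continuous in $\eps$.

\section{The series for the flux}\label{ap:series}

Let $0<\alpha<1$ and $\eta=\sqrt{1-\alpha^2}$, and put
$b_n=(2^nn!)^2/(2n+1)!$ and $c_n=(2n)!/(2^nn!)^2$. The leading term of
$-\eps f$ in \cite[Section 2.4]{SSH} is
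\[
\frac{\alpha^2}{\eta}
+\sum_{n\ge0}\bigl[(2n+2)\alpha^2-1\bigr]b_n\eta^{2n+1}
+\frac\pi2\sum_{n\ge0}\bigl[c_n-(2n+2)c_{n+1}\alpha^2\bigr]\eta^{2n}.
\]
The binomial series $\sum c_n\eta^{2n}=1/\alpha$ and its derivative in $\eta$
show that the second sum is $\alpha^{-1}-\alpha^2\alpha^{-3}=0$. The function
$A(\eta)=\sum b_n\eta^{2n+1}=\arcsin\eta/\sqrt{1-\eta^2}$ satisfies
$\alpha^2A'=1+\eta A$, so the first sum is $\alpha^2(\eta A)'-A=\eta$. The total
is $\alpha^2/\eta+\eta=1/\eta$, in agreement with \eqref{flux}.

\end{document}
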